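\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tI}{\tilde I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asspt}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Necessary and Sufficient Conditions for the Semi-parametric\\ Bernstein--von Mises Theorem in Linear Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
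A function and its image under a linear operator are observed in independent white noises, and the operator depends on a Euclidean parameter. For log-concave priors on the function, we show that the Bernstein--von Mises theorem for this parameter holds if and only if two explicit deterministic sequences tend to zero. The operator need not be smoothing, the function need not be smooth, and no contraction rate is assumed. For Gaussian and $p$-exponential priors the marginal posterior is always asymptotically normal with the efficient variance, and only its centre can be wrong. This yields exact ranges of prior regularity for the heat equation and for semi-blind deconvolution. We also give a necessary and sufficient condition for arbitrary priors that are locally shift invariant.
\end{abstract}

\section{Introduction}

The forward map of an inverse problem is often specified only up to a few physical constants, such as a diffusivity or an instrumental offset. These constants can be of more interest than the function on which the map acts. Magra, van der Vaart and van Zanten \cite{MVZ} studied Bayesian inference for them in the model
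\begin{equation}\label{eq:model}
X^{(1)}=f+n^{-1/2}W^{(1)},\qquad X^{(2)}=K_\theta f+n^{-1/2}W^{(2)}.
\end{equation}
Here $f$ lies in a real separable Hilbert space $H$, the $K_\theta$ are bounded linear operators on $H$, and $W^{(1)},W^{(2)}$ are independent iso-Gaussian processes. We let $\theta$ range over a compact set $\Theta\subset\RR^d$. The Bernstein--von Mises (BvM) theorem states that the marginal posterior of $\theta$ is asymptotically normal, with an efficient estimator as its centre and the inverse efficient information as its covariance. It justifies the use of credible sets as confidence sets.

The main theorem of \cite{MVZ} proves this for $d=1$ under four hypotheses: the operators are smoothing, the posterior is consistent, the prior is insensitive to certain shifts, and a bias term is uniformly small. The same scheme was applied in 2026 to a model with one observation \cite{MV} and to a parabolic equation \cite{MMV}. These results give sufficient conditions. They do not determine when the BvM theorem fails, or what the posterior looks like when it does.

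We answer both questions for log-concave priors on $f$, a class that contains every prior treated in \cite{MVZ}. Let $(\theta_0,f_0)$ be the true parameter and let $\hat f$ be the posterior mean of $f$ when $\theta_0$ is known. For $d=1$ the decisive quantity is the number
\[
b_n=\sqrt n\,E_0\ip{K_{\theta_0}(f_0-\hat f),\dot K_{\theta_0}\hat f}.
\]
Theorem~\ref{thm:main} states that the BvM theorem holds if and only if $b_n\to0$ and a variance deficit $v_n$ tends to zero. None of the four hypotheses is imposed. For fixed Gaussian and $p$-exponential priors of full support, $v_n\to0$ is automatic, and the posterior is asymptotically the efficient normal law shifted by a deterministic amount, even if $b_n$ diverges. The criterion is false without log-concavity. For general priors, Theorem~\ref{thm:general} strengthens the theorem of \cite{MVZ} directly: it removes the smoothing hypothesis, weakens the shift condition, and replaces the bias condition by one that is necessary as well as sufficient.

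The table lists some consequences. The prior has regularity $\alpha>0$, the true function has regularity $\beta$, and the Fourier coefficients of the convolution kernel are of order $k^{-q}$. The last column allows $\beta=0$, that is, an arbitrary identifiable $f_0\in L^2$.
\begin{center}\small
\begin{tabular}{llll}
\hline
Problem&Prior&Sufficient by \cite{MVZ}&Exact range\\
\hline
Heat&Gaussian series, Mat\'ern,&$1/2<\alpha<2\beta-1/2$&all $\alpha$\\
&integrated Brownian motion&&\\
Heat&$p$-exponential&$1/2<\alpha<\beta+(2\beta-1)/p$&all $\alpha$\\
Heat&squared exponential&$1/2<\alpha<2\beta-1/2$&$\alpha>1/2$\\
Deconvolution&Gaussian series&$\alpha<2\beta+2q-3/2$&all $\alpha$\\
Deconvolution&Laplace&$\alpha<3\beta+4q-3$&$\alpha\le3\beta+4q-3$\\
\hline
\end{tabular}
\end{center}

General sufficient conditions for semi-parametric BvM theorems are given in \cite{BK,C1,CR}. The closest earlier work on necessity is by Castillo \cite{C2}, who showed in a curve alignment model that two nearly identical Gaussian priors can behave differently because of a bias. Linear functionals under Gaussian priors and a known operator are analysed in \cite{KVZ}. Rosa \cite{Rosa} recently obtained sufficient conditions and bias corrections by Stein's method, and Brunel \cite{Brunel} used log-concavity for parametric BvM theorems. Our proof shows that the posterior mean of $f$ given $\theta$ is asymptotically a least favorable curve. This parallels the treatment of the profile likelihood by Severini and Wong \cite{SW}.

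\subsection{Organization of the paper}
Section~\ref{sec:general} states the two general theorems. Section~\ref{sec:examples} describes three families of operators, and Section~\ref{sec:priors} evaluates the criterion for them under specific priors. The proofs are in Section~\ref{sec:proofs}.

\subsection{Notation}
Hilbert space and operator norms are written $\|\cdot\|$, and the Hilbert--Schmidt norm is $\|\cdot\|_{HS}$. The true law of the data is $P_0$, with expectation $E_0$, and $\|\cdot\|_m$ is the norm of $L^m(P_0)$. A subscript $0$ on an operator means evaluation at $\theta_0$. We write $\partial_j=\partial/\partial\theta_j$, or use a dot when the coordinate is clear. The integral of $g$ with respect to $\mu$ is $\mu g$ or $\mu[g]$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants that do not depend on $n$.

\section{General results}\label{sec:general}

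The prior is $\Pi=\pi_\theta\times\pi_f$, where $\pi_\theta$ has a fixed, continuous, positive Lebesgue density $w$ on $\Theta$. The Borel probability measure $\pi_f$ on $H$ may depend on $n$.

\begin{asspt}\label{ass}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item In operator norm, $\theta\mapsto K_\theta$ is Lipschitz on $\Theta$, and is differentiable with Lipschitz derivative near the interior point $\theta_0$.
\item $K_\theta f_0\ne K_0f_0$ for $\theta\ne\theta_0$, and $\partial_1K_0f_0,\dots,\partial_dK_0f_0$ are linearly independent.
\item $\log\pi_f(\|f-f_0\|<\eps)=o(n)$ for every $\eps>0$.
\end{enumerate}
\end{asspt}

For a fixed prior, (iii) says only that $f_0$ belongs to its support.

Put $A_\theta f=(f,K_\theta f)$, so that \eqref{eq:model} reads $X=A_\theta f+n^{-1/2}W$ with $W$ iso-Gaussian for $H\times H$. Let $M_\theta=A_\theta^*A_\theta=I+K_\theta^*K_\theta$, and define
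\[
\Gamma_j=M_0^{-1}K_0^*\partial_jK_0,\qquad \gamma_j=\Gamma_jf_0,\qquad u_j=M_0\gamma_j,\qquad \xi_j=\partial_jA_0f_0-A_0\gamma_j .
\]
The $\gamma_j$ are the least favorable directions found in \cite{MVZ}, and the $\xi_j$ are orthogonal to the range of $A_0$. The efficient score $G$ and the efficient information $\tI$ are
\[
G_j=\ip{W,\xi_j},\qquad \tI_{jk}=\ip{\xi_j,\xi_k}=\ip{\xi_j,\partial_kA_0f_0}.
\]
If $\sum a_j\xi_j=0$, then the first component gives $\sum a_j\gamma_j=0$ and the second gives $\sum a_j\partial_jK_0f_0=0$. Hence $\tI$ is invertible. With $\Delta=\tI^{-1}G$, we say that \emph{the BvM theorem holds} if, in $P_0$-probability,
\begin{equation}\label{eq:bvm}
\bigl\|\Pi(\theta\in\cdot\mid X)-N\bigl(\theta_0+n^{-1/2}\Delta,\;n^{-1}\tI^{-1}\bigr)\bigr\|_{TV}\to0 .
\end{equation}

We begin with arbitrary priors. Let $Q_n$ be the law of $(X,\theta,f)$ when $X\sim P_0$ and $(\theta,f)$ is drawn from the posterior. Given nonrandom $\gamma_{n,j}\in H$ and $t\in\RR^d$, let $\pi_f^t$ be the law of $f+n^{-1/2}\sum_jt_j\gamma_{n,j}$ under $\pi_f$. We write $d\pi_f^t/d\pi_f$ for the density of its absolutely continuous part.

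\begin{thm}\label{thm:general}
Let Assumption~\ref{ass} hold and let $f\to f_0$ in $Q_n$-probability. Suppose that $\gamma_{n,j}\to\gamma_j$ and that, for every $t\in\RR^d$,
\begin{equation}\label{eq:shift}
(d\pi_f^t/d\pi_f)(f)\to1\quad\text{in $Q_n$-probability}.
\end{equation}
Then the BvM theorem holds if and only if, for every $j$,
\begin{equation}\label{eq:B}
B_{n,j}:=\ip{W^{(2)},\partial_jK_0(f-f_0)}-\sqrt n\,\ip{f-f_0,M_0(\Gamma_jf-\gamma_{n,j})}\to0\quad\text{in $Q_n$-probability}.
\end{equation}
\end{thm}

For a fixed prior and interior $\theta_0$ this contains Theorem~2.3 of \cite{MVZ}. Their regularity assumption, read at every base point as in \cite{MV}, implies (i). Their consistency assumption implies (iii), and it makes the first half of (ii) unnecessary, because we use that half only to prove consistency for $\theta$. Their uniform shift condition implies \eqref{eq:shift}. Their entropy condition makes the first term of \eqref{eq:B} negligible, by Dudley's bound, and their bias condition does the same for the second term.

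For log-concave priors we can dispense with consistency and \eqref{eq:shift}, and replace \eqref{eq:B} by a deterministic condition. We call $\pi_f$ \emph{log-concave} if each of its finite-dimensional projections has a log-concave density on the affine hull of its support. Let $\mu_\theta$ be the posterior law of $f$ given $\theta$ and $X$. Denote its mean by $\hat f_\theta$ and its covariance operator by $D_\theta/n$. Define
\begin{align}
b_{n,j}&=\sqrt n\,E_0\ip{K_0(f_0-\hat f_{\theta_0}),\partial_jK_0\hat f_{\theta_0}},\qquad j=1,\dots,d,\label{eq:b}\\
v_n(\theta)&=\sum_{j=1}^dE_0\ip{u_j,(M_\theta^{-1}-D_\theta)u_j}.\label{eq:v}
\end{align}
We shall see that these are finite and that $v_n\ge0$. Both $b_n$ and $v_n(\theta_0)$ refer only to the linear model in which $\theta_0$ is known.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold and let $\pi_f$ be log-concave.
\begin{enumerate}[label=(\roman*)]
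\item The posterior contracts at the parametric rate, meaning that $\sqrt n(\theta-\theta_0)$ is tight under $Q_n$, if and only if $b_n=O(1)$.
\item The BvM theorem holds if and only if $b_n\to0$ and $v_n(\theta_0)\to0$.
\item Suppose that
\begin{equation}\label{eq:flat}
v_n(\tau_n)\to0\quad\text{for every sequence }\tau_n\to\theta_0 .
\end{equation}
Then there are nonrandom $s_n=\tI^{-1}b_n+o(1+|b_n|)$ such that, in $P_0$-probability,
\[
\bigl\|\Pi(\theta\in\cdot\mid X)-N\bigl(\theta_0+n^{-1/2}(\Delta+s_n),\;n^{-1}\tI^{-1}\bigr)\bigr\|_{TV}\to0 .
\]
\end{enumerate}
\end{thm}

Suppose that $d=1$ and \eqref{eq:flat} holds, and let $Z$ be standard normal. The equal-tailed credible interval of level $\Pr(|Z|\le z)$ then has coverage $\Pr(|Z+\tI^{-1/2}b_n|\le z)+o(1)$. Thus its coverage is asymptotically correct exactly when $b_n\to0$, and tends to zero when $|b_n|\to\infty$.

The condition on $v_n$ in (ii) is not redundant: the point mass at $f_0$ has $b_n=0$ and $v_n(\theta_0)=\sum_j\|A_0\gamma_j\|^2$. Log-concavity cannot be omitted either.

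\begin{ex}[A mixture of two Gaussian priors]
Let $H=\RR\times\ell^2\times\ell^2$ and $K_\theta(a,g,h)=(\theta a,(1+\theta)g,(1-\theta)h)$, with $\theta_0=0$ and $f_0=(1,0,0)$. Then $u_1=0$, so $v_n\equiv0$, and $b_n=-\sqrt nE_0(\|\hat g\|^2-\|\hat h\|^2)$. Let $g$ have independent $N(0,k^{-3/2})$ coordinates, and let $\pi_+$ and $\pi_-$ be the laws of $(1,g,0)$ and $(1,0,g)$. Under $\pi_+$ we have $E_0\|\hat g\|^2=(2n)^{-1}\sum_k(1+k^{3/2}/(2n))^{-2}\asymp n^{-1/3}$. So $|b_n|\to\infty$ under both priors, and by Theorem~\ref{thm:main}(iii) both posteriors leave every $O(n^{-1/2})$-neighborhood of $\theta_0$. The posterior for $(\pi_++\pi_-)/2$ is a convex combination of these two, so the BvM theorem fails for it. Yet this prior has $b_n=0$, by symmetry.
\end{ex}

\section{Example applications}\label{sec:examples}

In this section $\Theta$ is a compact interval with $\theta_0$ in its interior, and we omit the index $j$. The first two models are those of \cite{MVZ}.

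\subsection{The diffusivity in the heat equation}\label{sec:heat}
Let $H=L^2[0,1]$, $e_k=\sqrt2\sin(k\pi\cdot)$ and $\Theta\subset(0,\infty)$. The Dirichlet heat equation with diffusivity $\theta$ maps the initial temperature to the temperature at time $T$ by $K_\theta e_k=\kappa_k(\theta)e_k$, where $\kappa_k(\theta)=e^{-\theta\pi^2Tk^2}$. The first two derivatives of the $\kappa_k$ are uniformly bounded, which gives Assumption~\ref{ass}(i). Since $\dot\kappa_k<0$, part (ii) holds for every $f_0\ne0$. Moreover,
\begin{equation}\label{eq:heat}
\Gamma e_k=-\pi^2Tk^2\frac{\kappa_k(\theta_0)^2}{1+\kappa_k(\theta_0)^2}\,e_k .
\end{equation}

\subsection{The location in semi-blind deconvolution}\label{sec:deconv}
Let $K_\theta f=g*f(\cdot-\theta)$ on the $1$-periodic functions, with $\Theta\subset(-1/2,1/2)$. The kernel $g$ is symmetric, and its Fourier coefficients satisfy $|g_k|\asymp k^{-q}$ for all $k\ge1$, where $q\ge2$. On the plane spanned by $\sqrt2\cos(2\pi k\cdot)$ and $\sqrt2\sin(2\pi k\cdot)$, the operator $K_\theta$ is $g_k$ times the rotation through $2\pi k\theta$. Hence Assumption~\ref{ass}(i) holds, and (ii) holds if $f_0$ has a nonzero component in the first plane. With $J$ the rotation through a right angle, we have on the $k$th plane
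\begin{equation}\label{eq:deconv}
M_0=(1+g_k^2)I,\qquad K_0^*\dot K_0=2\pi kg_k^2J .
\end{equation}

\subsection{Diagonal operators of polynomial order}\label{sec:diag}
Let $K_\theta e_k=\kappa_k(\theta)e_k$ for an orthonormal basis $(e_k)$, with $\kappa_k,\dot\kappa_k,\ddot\kappa_k$ uniformly bounded and $\kappa_1$ injective. Suppose that the numbers $\kappa_k(\theta_0)\dot\kappa_k(\theta_0)$ have a common sign and absolute value $\asymp k^{-r}$, for some $r\ge0$. Then Assumption~\ref{ass}(i) holds, and (ii) holds if $\ip{f_0,e_1}\ne0$. The Dirichlet resolvent $(I-\theta\,d^2/dx^2)^{-1}$, with $\theta>0$, has $r=4$. An unknown gain $K_\theta=\theta I$, with $\theta_0\ne0$, has $r=0$ and is not smoothing at all.

\section{Results for specific priors}\label{sec:priors}

\subsection{Gaussian and $p$-exponential priors}
Let $(e_k)$ be an orthonormal basis of $H$, let $\sigma_k>0$ with $\sum\sigma_k^2<\infty$, and let $p\in[1,2]$. The $p$-exponential prior \cite{ADH} is the law of
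\begin{equation}\label{eq:series}
f=\sum_k\sigma_kZ_ke_k,\qquad Z_k\text{ i.i.d.\ with density proportional to }e^{-|z|^p/p}.
\end{equation}
It is log-concave and has full support. Writing $h_k=\ip{h,e_k}$, let $\QQ$ be the space of all $h$ with $\|h\|_\QQ^2=\sum h_k^2/\sigma_k^2<\infty$. Every centred Gaussian prior of full support has the form \eqref{eq:series} with $p=2$, and $\QQ$ is then its reproducing kernel Hilbert space (RKHS). In the next result the basis need not be related to $K_\theta$.

\begin{prop}\label{prop:series}
Let Assumption~\ref{ass}(i)--(ii) hold and let $\pi_f$ be a fixed prior of the form \eqref{eq:series}.
\begin{enumerate}[label=(\roman*)]
\item Condition \eqref{eq:flat} holds. Hence Theorem~\ref{thm:main}(iii) applies, and the BvM theorem holds if and only if $b_n\to0$.
\item If $\Gamma_jH\subset\QQ$ for every $j$, then the BvM theorem holds.
\end{enumerate}
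\end{prop}

\begin{ex}[Heat equation]
By \eqref{eq:heat}, the sine coefficients of every element of $\Gamma H$ are $O(e^{-ck^2})$. So $\Gamma H\subset\QQ$ for the sine series prior with $\sigma_k\asymp k^{-1/2-\alpha}$, for all $\alpha>0$ and $p\in[1,2]$. Also $\Gamma H\subset C^\infty[0,1]$, and this dense subspace lies in the RKHS of the Mat\'ern process and of integrated Brownian motion released at zero \cite[Section~11.4]{GV}. For all these priors the BvM theorem therefore holds at every nonzero $f_0\in L^2[0,1]$. In particular, the bias for $\alpha>2\beta-1/2$ seen in the simulations of \cite{MVZ} is a finite-sample effect.
\end{ex}

In the other two models there are true thresholds. We take $\sigma_k\asymp k^{-1/2-\alpha}$ and the basis used to describe the operator. For deconvolution, the cosine and sine of frequency $k$ share the scale $\sigma_k$, and the constant function has any positive scale. Let $S^\beta=\{f:\sum k^{2\beta}|f_k|^2<\infty\}$, where for deconvolution $f_k$ is the pair of coefficients of frequency $k$. We say that the BvM theorem \emph{holds on $S^\beta$} if it holds for every $f_0\in S^\beta$ that satisfies Assumption~\ref{ass}(ii).

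\begin{thm}\label{thm:range}
Let $\alpha>0$ and $\beta\ge0$.
\begin{enumerate}[label=(\roman*)]
\item For the operators of Section~\ref{sec:diag} and $1\le p\le2$, the BvM theorem holds on $S^\beta$ if and only if
\[
\frac12-r<\alpha\le\beta+\frac{2\beta+2r-1}{p}.
\]
\item For deconvolution and $1\le p<2$, it holds on $S^\beta$ if and only if $\alpha\le\beta+(2\beta+4q-3)/p$.
\item For deconvolution and $p=2$, it holds on $S^0=H$ for every $\alpha$.
\end{enumerate}
\end{thm}

The jump at $p=2$ occurs because the Gaussian prior is invariant under translations of the circle, which makes $b_n$ vanish exactly. This sensitivity to the fine structure of the prior is similar to that found in \cite{C2}.

\subsection{The rescaled squared exponential process}
This prior depends on $n$. It is the centred Gaussian process on $[0,1]$ with covariance $e^{-(s-t)^2/l^2}$, where $l=n^{-1/(1+2\alpha)}$ and $\alpha>0$.

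\begin{prop}\label{prop:se}
In the heat equation with this prior, for every nonzero $f_0\in L^2[0,1]$, the BvM theorem holds if and only if $\alpha>1/2$.
\end{prop}

\section{Proofs}\label{sec:proofs}

Put $x_0=A_0f_0$. Under $P_0$, the log-likelihood ratio of the law $P_{\theta,f}$ of $X$ with respect to $P_0$ is
\[
\ell(\theta,f)=\sqrt n\,\ip{W,A_\theta f-x_0}-\tfrac n2\|A_\theta f-x_0\|^2 .
\]
We use jointly measurable versions of all processes. By Assumption~\ref{ass}(iii) there are $\eps_n\to0$ with $n\eps_n^2\ge\log n$ and $\pi_f(\|f-f_0\|<\eps_n)\ge e^{-n\eps_n^2}$ for large $n$.

\subsection{Proof of Theorem~\ref{thm:general}}

The following lemma uses the remaining mass argument of \cite[Theorem~8.20]{GV}.

\begin{lemma}\label{lem:change}
Under Assumption~\ref{ass}, for any measurable maps $h_n:\Theta\times H\to H\times H$,
\[
|\ip{X-A_\theta f,h_n(\theta,f)}|\le C\eps_n\|h_n(\theta,f)\|
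\]
with $Q_n$-probability tending to one. Furthermore $\theta\to\theta_0$ in $Q_n$-probability.
\end{lemma}

\begin{proof}
Apply Jensen's inequality on the set $\{|\theta-\theta_0|<\eps_n,\ \|f-f_0\|<\eps_n\}$. It shows that $\int e^\ell d\Pi\ge e^{-C_1n\eps_n^2}$ with $P_0$-probability tending to one. Hence every event $E$, with sections $E_{\theta,f}$, satisfies
\[
Q_n(E)\le o(1)+e^{C_1n\eps_n^2}\int P_{\theta,f}(E_{\theta,f})\,d\Pi(\theta,f).
\]
Under $P_{\theta,f}$ the variable $\ip{X-A_\theta f,h_n}$ is $N(0,\|h_n\|^2/n)$. This gives the first claim for $C^2>2C_1$.

Now take $h_\theta=(-K_\theta^*a_\theta,a_\theta)$ with $a_\theta=(K_0-K_\theta)f_0$. This vector is orthogonal to the range of $A_\theta$, so $\ip{X-A_\theta f,h_\theta}=\|a_\theta\|^2+n^{-1/2}\ip{W,h_\theta}$. The process $\ip{W,h_\theta}$ has a bounded version, because $h_\theta$ is Lipschitz in $\theta$. Thus $\|a_\theta\|\to0$ in $Q_n$-probability. Identifiability and compactness give $\theta\to\theta_0$.
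\end{proof}

In the rest of this subsection $o_P$ refers to $Q_n$. Define
\[
g_j(\theta,f)=\partial_jA_\theta f-A_\theta\gamma_{n,j},\qquad S_{n,j}=\sqrt n\,\ip{X-A_\theta f,g_j(\theta,f)},\qquad T_n=\sqrt n(\theta-\theta_0)-\Delta .
\]
By consistency, $g_j(\theta,f)$ and $g_j(\theta_0,f)$ tend to $\xi_j$ in probability. Their difference has norm $\lesssim(1+\|f\|)|\theta-\theta_0|$. Lemma~\ref{lem:change} therefore gives
\[
S_{n,j}=\bigl\langle W-\sqrt nA_0(f-f_0)-\sqrt n(A_\theta-A_0)f,\;g_j(\theta_0,f)\bigr\rangle+o_P(\sqrt n|\theta-\theta_0|).
\]
The first two terms in the inner product contribute $G_j+B_{n,j}+o_P(1)$. The third contributes $-\sqrt n(\tI(\theta-\theta_0))_j+o_P(\sqrt n|\theta-\theta_0|)$. Hence
\begin{equation}\label{eq:SBT}
S_n=B_n-\tI T_n+o_P(1+|T_n|).
\end{equation}

Let $\sigma_t(\theta,f)=(\theta+n^{-1/2}t,\ f-n^{-1/2}\sum t_j\gamma_{n,j})$, and let $Q_{n,t}$ be the law of $(X,\sigma_{-t}(\theta,f))$ under $Q_n$. Its absolutely continuous part with respect to $Q_n$ has density
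\[
L_{n,t}=\frac{d\pi_f^t}{d\pi_f}(f)\,\frac{w(\theta+t/\sqrt n)}{w(\theta)}\exp\Bigl(\sqrt n\,\ip{X-A_\theta f,h}-\tfrac12\|h\|^2\Bigr),
\]
where $h/\sqrt n$ is the increment of $A_\theta f$ under $\sigma_t$. For $\theta$ near $\theta_0$ we have $\|h-\sum t_jg_j(\theta,f)\|\lesssim(1+\|f\|)/\sqrt n$. By Lemma~\ref{lem:change} and \eqref{eq:shift},
\begin{equation}\label{eq:L}
\log L_{n,t}=t^\top S_n-\tfrac12t^\top\tI t+o_P(1).
\end{equation}
Since $Q_nL_{n,t}\le1$ for all $t$, the sequence $S_n$ is tight. So $L_{n,t}$ is bounded away from zero in probability, and $Q_n$ is contiguous to $Q_{n,t}$. Apply this with $-t$ and transform both measures by $\sigma_{-t}$: it follows that $Q_{n,t}$ is contiguous to $Q_n$. Consequently $L_{n,t}$ is uniformly integrable, and the mass of the singular part of $Q_{n,t}$ tends to zero.

\emph{Sufficiency.} If $B_n=o_P(1)$, then \eqref{eq:SBT} shows that $T_n$ is tight and $S_n=-\tI T_n+o_P(1)$. Let $\phi$ be the $N(0,\tI^{-1})$ density and $p_n$ the posterior density of $T_n$. By \eqref{eq:L}, $L_{n,t}=\phi(T_n+t)/\phi(T_n)+o_P(1)$. Under $Q_{n,t}$ the density of $T_n$ given $X$ is $p_n(\cdot+t)$. Therefore, for all $t$ and $\rho$,
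\[
E_0\int_{|x|\le\rho}|p_n(x+t)\phi(x)-p_n(x)\phi(x+t)|\,dx\to0 .
\]
Integrating over $|t|\le2\rho$ and using tightness gives $E_0\iint|p_n(x')\phi(x)-p_n(x)\phi(x')|\,dx\,dx'\to0$. The double integral is at least $\int|\phi-p_n|$, which proves \eqref{eq:bvm}. This last comparison is the one used in the parametric case \cite[Theorem~10.1]{vdV}.

\emph{Necessity.} Under \eqref{eq:bvm}, the pair $(T_n,S_n)$ is tight, and each weak limit point $(T,S)$ has $T\sim N(0,\tI^{-1})$. By Le Cam's third lemma \cite[Theorem~6.6]{vdV},
\[
E\,g(T)e^{t^\top S-t^\top\tI t/2}=E\,g(T-t)
\]
for all $t$ and all $g$ for which the right side exists. The choice $g=1$ gives $S\sim N(0,\tI)$. The choice $g(x)=x$, followed by differentiation at $t=0$, gives $E\,TS^\top=-I$. Thus $S+\tI T$ has mean zero and covariance $\tI-2\tI+\tI=0$. By \eqref{eq:SBT}, $B_n=o_P(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

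We use two pairs of known inequalities. First, let $\mu$ be a probability measure on a Euclidean space that is proportional to $e^{-\ip{y,My}/2}$ times a log-concave measure, with $M\ge I$. Then \cite{BL,BoLe}
\begin{equation}\label{eq:BL}
\var_\mu g\le\mu\ip{\nabla g,M^{-1}\nabla g},\qquad \mu(g-\mu g\ge t)\le e^{-t^2/2},
\end{equation}
the first for smooth $g$ and the second for $1$-Lipschitz $g$ and $t\ge0$. Second, let $F$ and $F_i$ be smooth functions of finitely many independent standard normal variables $W_i$, of polynomial growth together with their derivatives. Suppose that $F$ is real and the $F_i$ are Hilbert space valued. For $m\ge2$,
\begin{align}
\|F-EF\|_m&\le c_m\|\nabla F\|_m,\label{eq:poincare}\\
\Bigl\|\sum_i(W_iF_i-\partial_{W_i}F_i)\Bigr\|_m&\le c_m\Bigl\|\Bigl(\sum_i\|F_i\|^2+\sum_{i,l}\|\partial_{W_l}F_i\|^2\Bigr)^{1/2}\Bigr\|_m,\label{eq:meyer}
\end{align}
where $c_m$ depends only on $m$. These are the Gaussian Poincar\'e inequality \cite{Pisier} and Meyer's inequality for the divergence \cite[Section~1.5]{Nualart}.

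\subsubsection*{Step 1. Moments and reduction to finite dimensions}
Put $\delta_n(\theta)=\eps_n+|\theta-\theta_0|$, $\lambda_n(\theta)=\log\int e^{\ell(\theta,f)}d\pi_f(f)$ and $y=\sqrt n(f-\hat f_\theta)$. Suppose first that $\pi_f$ is carried by a subspace $H_N$ of dimension $N<\infty$. \emph{All constants below are independent of $N$.} The law of $y$ under $\mu_\theta$ satisfies \eqref{eq:BL}, with $M$ the compression of $M_\theta$ to $H_N$. In particular
\[
\ip{u,D_\theta u}\le\sup_{h\in H_N}\bigl(2\ip{u,h}-\ip{h,M_\theta h}\bigr)\le\ip{u,M_\theta^{-1}u},
\]
so that $R_\theta:=M_\theta^{-1}-D_\theta$ satisfies $0\le R_\theta\le I$.

Let $B$ be the ball of radius $\eps_n$ around $f_0$. By Jensen's inequality there is a standard normal variable $Z$, depending on $n$ and $\theta$, such that
\begin{equation}\label{eq:jensen}
\log\int_Be^{\ell(\theta,f)}d\pi_f(f)\ge-Cn\delta_n(\theta)^2-CZ^2 .
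\end{equation}
With $a=\mu_\theta\|f-f_0\|$, the second part of \eqref{eq:BL} gives $\mu_\theta(B)\le e^{-n(a-\eps_n)_+^2/2}$. Comparing the two bounds yields $na^2\lesssim n\delta_n^2+Z^2+\lambda_n(\theta)_+$. Since $E_0e^{\lambda_n(\theta)}=1$, the last term has bounded moments of every order. Using \eqref{eq:BL} once more, we obtain for all $m\ge2$ and $\theta\in\Theta$
\begin{equation}\label{eq:moments}
\bigl(E_0\mu_\theta\|f-f_0\|^m\bigr)^{1/m}\lesssim\delta_n(\theta),\qquad\text{hence}\qquad
\|\hat f_\theta-f_0\|_m+\bigl\|\sqrt{\tr D_\theta/n}\bigr\|_m\lesssim\delta_n(\theta).
\end{equation}

For a general log-concave prior, fix $n$. Let $P_N$ be the projection onto the first $N$ vectors of an orthonormal basis, and consider the law of $P_Nf$ as a prior. It is log-concave, and for large $N$ it satisfies the prior mass bound with $2\eps_n$ in place of $\eps_n$. If $\tau_N\to\theta$, then $e^{\ell(\tau_N,P_Nf)}\to e^{\ell(\theta,f)}$ in $L^1(P_0)$ for each $f$, and hence in $L^1(P_0\times\pi_f)$. Taking $\tau_N=\theta$ and integrating over $\theta$ shows that the marginal posteriors of $\theta$ converge in total variation, in probability.

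Let $q_N$ be $e^{\ell(\tau_N,P_Nf)}$ divided by its $\pi_f$-integral. By Scheff\'e's lemma, $q_N\to d\mu_\theta/d\pi_f$ in $L^1(P_0\times\pi_f)$. By \eqref{eq:moments}, $E_0\int\|P_Nf\|^4q_N\,d\pi_f$ is bounded, so $\|P_Nf\|^2q_N$ is uniformly integrable. Therefore the conditional second moments converge in $L^1(P_0)$, and the conditional means converge in $L^2(P_0)$. It follows that \eqref{eq:b} and \eqref{eq:v} are finite and are the limits of their projected versions. The convergence of $v_n$ is uniform on $\Theta$, since the sequence $\tau_N$ was arbitrary.

Choose $N=N_n$ so large that the errors in $b_n$, in $v_n$ and in the marginal posterior (in expected total variation) are below $1/n$. It then suffices to prove the theorem for finite-dimensional priors, and we assume from now on that $\pi_f$ is one. The finite-dimensional Gaussian process $P_NA_\theta^*W$ has a $C^1$ version near $\theta_0$, and so do $\lambda_n$, $\hat f_\theta$ and $D_\theta$.

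\subsubsection*{Step 2. A bound on third moments}
The next lemma will carry the condition $v_n(\theta_0)\to0$ to nearby values of $\theta$. It is a gradient estimate of the type introduced by Hamilton \cite{Hamilton}.

\begin{lemma}\label{lem:third}
Let $Y$ be a centred real variable whose law is $e^{-x^2/2}$ times a log-concave measure, and let $v=1-\var Y$. Then, for every $L\ge1$,
\[
|EY^3|\le2v\sqrt{\log(1/v)}\le2L(v+e^{-L^2}).
\]
\end{lemma}

\begin{proof}
The case $Y=0$ is trivial. Otherwise the density is $e^{-x^2/2-\Psi(x)}$ with $\Psi$ convex, and by monotone approximation we may take $\Psi$ Lipschitz. Let $\psi(s)=\log Ee^{sY}$ and $v(s)=1-\psi''(s)\le1$. Under the law tilted by $e^{sY}$, integration by parts gives $\cov(Y,Y+\Psi'(Y))=1$. So, with $\tilde Y$ an independent copy of $Y$,
\[
v(s)=\tfrac12e^{-2\psi(s)}E\bigl[(Y-\tilde Y)(\Psi'(Y)-\Psi'(\tilde Y))e^{s(Y+\tilde Y)}\bigr].
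\]
The integrand is nonnegative. Thus either $v(s)\equiv0$, and then $EY^3=-v'(0)=0$, or $\log v(s)+2\psi(s)$ is convex. In the second case $\log v(s)+s^2$ is convex too, because $\psi''\le1$. Hence $s^2\ge\log v(0)+sv'(0)/v(0)$ for all $s$. The choice $s=v'(0)/(2v(0))$ gives the first inequality. The second follows by distinguishing $v\ge e^{-L^2}$ from $v<e^{-L^2}$.
\end{proof}

\subsubsection*{Step 3. Derivatives of the marginal likelihood}
Let $\bar\lambda_n=E_0\lambda_n$, and let $V_n(\theta)$ be the matrix with entries $E_0\ip{u_j,R_\theta u_k}$. It is bounded and positive semi-definite, and its trace is $v_n(\theta)$.

\begin{lemma}\label{lem:deriv}
Uniformly for $\theta$ in a fixed ball around $\theta_0$:
\begin{enumerate}[label=(\alph*)]
\item $\nabla\bar\lambda_n$ is Lipschitz, $\nabla\bar\lambda_n(\theta_0)=\sqrt n\,b_n$, and $n^{-1}\nabla^2\bar\lambda_n=-\tI-V_n+O(\delta_n)$ almost everywhere;
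\item $\|n^{-1/2}\nabla(\lambda_n-\bar\lambda_n)-G\|_m\lesssim\delta_n+v_n^{1/m}$ for every $m\ge2$;
\item $|\nabla V_{n,kk}|\lesssim\sqrt n$, and $n^{-1/2}|\nabla v_n|\lesssim L(v_n+e^{-L^2})+\delta_n$ uniformly in $L\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta$ and $j$, omit the subscript $\theta$, and write $\dot A=\partial_jA$. Let $O_m(\delta_n)$ denote a term whose $L^m(P_0)$-norm is $O(\delta_n)$ for every $m$. Let $(\varphi_i)$ be an orthonormal basis of the span of $x_0$, $\xi_j$, $AH_N$ and $\dot AH_N$. All quantities below are smooth functions of the variables $W_i=\ip{W,\varphi_i}$, with
\begin{equation}\label{eq:dW}
\nabla_W\lambda_n=\sqrt n(A\hat f-x_0),\qquad \partial_{W_i}\hat f=n^{-1/2}DA^*\varphi_i,\qquad \partial_{W_i}D=\mu[(y\otimes y)\ip{Ay,\varphi_i}].
\end{equation}
They have polynomial growth, since $\hat f$ is Lipschitz in $W$ and the moments of $y$ are bounded in $W$. Expanding around $\hat f$ gives
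\begin{equation}\label{eq:score}
\partial_j\ell=\sqrt n\,\ip{W,\dot A\hat f}+n\ip{x_0-A\hat f,\dot A\hat f}+\ip{W,\dot Ay}+\sqrt n\,\ip{z,y}-\ip{Ay,\dot Ay},
\end{equation}
where $z=\dot A^*(x_0-A\hat f)-A^*\dot A\hat f$. By \eqref{eq:moments}, $z=-u_j+O_m(\delta_n)$.

\emph{The curve of conditional means.} Put $F_i=D\dot A^*\varphi_i$. By \eqref{eq:dW} and \eqref{eq:score},
\[
\partial_j\hat f=n^{-1/2}\mu[y\,\partial_j\ell]=Dz+n^{-1/2}\sum_i(W_iF_i-\partial_{W_i}F_i).
\]
We have $\sum_i\|F_i\|^2\lesssim\tr D^2\le\tr D$. Let $y_k$ be orthonormal coordinates of $y$ and let $C_k=\mu[y_k\,y\otimes y]$. Since $A$ and $\dot A$ are bounded, $\sum_{i,l}\|\partial_{W_l}F_i\|^2\lesssim\sum_k\|C_k\|_{HS}^2$. We bound this sum by an argument familiar from stochastic localization \cite{Eldan}. By \eqref{eq:BL} and $D\le I$,
\[
\|C_k\|_{HS}^2=\cov_\mu(y_k,\ip{y,C_ky})\le\sqrt{D_{kk}}\,\bigl(4\mu\|C_ky\|^2\bigr)^{1/2}\le2\sqrt{D_{kk}}\,\|C_k\|_{HS}.
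\]
Thus $\sum_k\|C_k\|_{HS}^2\le4\tr D$. Now \eqref{eq:meyer} and \eqref{eq:moments} give
\begin{equation}\label{eq:curve}
\partial_j\hat f=-\gamma_j+Ru_j+O_m(\delta_n),\qquad \partial_j(A\hat f)=\xi_j+A_0Ru_j+O_m(\delta_n).
\end{equation}
For fixed $n$ and $N$, the $\theta$-derivatives that occur have moments bounded uniformly in $\theta$. We may therefore differentiate under $E_0$.

\emph{Proof of (a).} We have $\partial_j\lambda_n=\mu[\partial_j\ell]$. Gaussian integration by parts and \eqref{eq:dW} give
\begin{equation}\label{eq:stein}
\sqrt nE_0\ip{W,\dot A\hat f}=E_0\tr(\dot ADA^*)=E_0\mu\ip{Ay,\dot Ay}.
\end{equation}
So the first and last terms of \eqref{eq:score} cancel in expectation. Hence, for every $k$,
\[
n^{-1}\partial_k\bar\lambda_n(\theta)=\Phi_k(\theta,\theta),\qquad \Phi_k(\theta,\tau):=E_0\ip{x_0-A_\theta\hat f_\theta,(\partial_kA_\tau)\hat f_\theta}.
\]
At $\theta_0$ this equals $b_{n,k}/\sqrt n$. The function $\Phi_k$ is Lipschitz in $\tau$, with constant $O(\delta_n(\theta))$. By \eqref{eq:curve} its derivative in $\theta_j$ is bounded, and at $\tau=\theta$ it equals
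\[
-E_0\ip{\xi_j+A_0Ru_j,\partial_kA_0f_0}+O(\delta_n)=-\tI_{jk}-V_{n,jk}+O(\delta_n).
\]

\emph{Proof of (b).} By \eqref{eq:dW} and \eqref{eq:curve}, the gradient in $W$ of $n^{-1/2}\partial_j\lambda_n-G_j$ is $A_0Ru_j+O_m(\delta_n)$. Since $0\le R\le I$, we have $\|Ru_j\|^m\lesssim\ip{u_j,Ru_j}$. Apply \eqref{eq:poincare}.

\emph{Proof of (c).} Let $Y_k=\ip{u_k,y}$. Then $\partial_j\ip{u_k,Du_k}=\cov_\mu(Y_k^2,\partial_j\ell)$. The derivative in $W_i$ of a third cumulant is a fourth cumulant:
\[
\partial_{W_i}\mu[Y_k^2\ip{\dot Ay,\varphi_i}]=\cov_\mu\bigl(Y_k^2,\ip{\dot Ay,\varphi_i}\ip{Ay,\varphi_i}\bigr)-2\ip{\dot ADu_k,\varphi_i}\ip{ADu_k,\varphi_i}.
\]
Summing over $i$ and integrating by parts in $W$ gives
\[
E_0\cov_\mu\bigl(Y_k^2,\ip{W,\dot Ay}-\ip{Ay,\dot Ay}\bigr)=-2E_0\ip{\dot ADu_k,ADu_k}=O(1).
\]
Moreover $|\mu[Y_k^2\ip{z+u_j,y}]|\lesssim\|z+u_j\|$ by \eqref{eq:BL}, and $\partial_jM^{-1}$ is bounded. Hence
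\[
n^{-1/2}\partial_jV_{n,kk}=E_0\mu[Y_k^2Y_j]+O(\delta_n).
\]
The right side is bounded, which is the first claim.

For the second, use $6Y_k^2Y_j=(Y_j+Y_k)^3+(Y_j-Y_k)^3-2Y_j^3$. Let $u\ne0$ be one of $u_j\pm u_k$ and $u_j$, and put $s^2=\ip{u,M^{-1}u}$. The quadratic form $\ip{y,My}-\ip{u,y}^2/s^2$ is nonnegative, hence convex. Marginals of log-concave measures are log-concave, so Lemma~\ref{lem:third} applies to $\ip{u,y}/s$, with $v=\ip{u,Ru}/s^2$. It yields $|\mu\ip{u,y}^3|\lesssim L(\ip{u,Ru}+e^{-L^2})$. Finally $E_0\ip{u,Ru}\le4v_n$.
\end{proof}

Let $\tau_n\to\theta_0$ with $v_n(\tau_n)\to0$. By (c) and Gr\"onwall's inequality, $v_n(\tau_n+t/\sqrt n)\le(e^{-L^2}+o(1))e^{CL\rho}$ for $|t|\le\rho$. Letting $L\to\infty$, we conclude that
\begin{equation}\label{eq:transfer}
\tau_n\to\theta_0,\quad v_n(\tau_n)\to0\quad\Longrightarrow\quad\sup_{|t|\le\rho}v_n(\tau_n+t/\sqrt n)\to0\ \text{ for every }\rho .
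\end{equation}

\subsubsection*{Step 4. Conclusion}
By Lemma~\ref{lem:deriv}(a) there is $\eta>0$ such that, for large $n$, we have $cI\le-n^{-1}\nabla^2\bar\lambda_n\le CI$ almost everywhere on the ball of radius $2\eta$ around $\theta_0$. Also $n^{-1}\nabla\bar\lambda_n(\theta_0)=b_n/\sqrt n=O(\eps_n)$, by \eqref{eq:moments}. So $\bar\lambda_n$ has a unique maximizer $\theta_n$ in this ball, $\theta_n\to\theta_0$, and $s_n:=\sqrt n(\theta_n-\theta_0)$ satisfies $|s_n|\asymp|b_n|$. For $|t|\le\eta\sqrt n$ write
\[
\Lambda_n(t):=\lambda_n(\theta_n+t/\sqrt n)-\lambda_n(\theta_n)=\bar\Lambda_n(t)+t^\top G+\zeta_n(t),\qquad \bar\Lambda_n=E_0\Lambda_n .
\]
Then $-C|t|^2\le2\bar\Lambda_n(t)\le-c|t|^2$. Uniformly on compact sets, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\bar\Lambda_n(t)=-\tfrac12t^\top\tI t-J_n(t)+o(1),\qquad J_n(t)=\int_0^1(1-x)\,t^\top V_n(\theta_n+xt/\sqrt n)\,t\,dx\ge0 .
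\end{equation}
Fix $m>d+1$. Morrey's inequality bounds $\sup_{|t|\le\rho}|\zeta_n(t)|$ by a multiple of $\rho\,(\rho^{-d}\int_{|t|\le\rho}|\nabla\zeta_n|^m)^{1/m}$. By Lemma~\ref{lem:deriv}(b), for $\rho\le\eta\sqrt n$,
\begin{equation}\label{eq:morrey}
\Bigl\|\sup_{|t|\le\rho}|\zeta_n(t)|\Bigr\|_m\lesssim\rho\sup_{|t|\le\rho}\bigl(\delta_n+v_n^{1/m}\bigr)(\theta_n+t/\sqrt n)\lesssim\rho .
\end{equation}
Summing over dyadic $\rho$ shows that $\sup_t|\zeta_n(t)|/(1+|t|^{3/2})$ is bounded in probability. Consequently
\begin{equation}\label{eq:envelope}
\Lambda_n(t)\le-\tfrac c2|t|^2+O_P(1)(1+|t|^{3/2})\quad\text{for all }|t|\le\eta\sqrt n,\qquad \sup_{|t|\le1}|\Lambda_n(t)|=O_P(1).
\end{equation}
The posterior density of $t=\sqrt n(\theta-\theta_n)$ is proportional to $w(\theta_n+t/\sqrt n)e^{\Lambda_n(t)}$. The region $|t|>\eta\sqrt n$ is negligible by Lemma~\ref{lem:change}. So \eqref{eq:envelope} shows that $t$ is tight under $Q_n$. This proves (i).

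Suppose that $v_n(\theta_n)\to0$. By \eqref{eq:transfer}--\eqref{eq:morrey}, $\Lambda_n(t)=t^\top G-\frac12t^\top\tI t+o_P(1)$ uniformly on compact sets. With tightness, this shows that the posterior of $t$ is within $o_P(1)$ of $N(\Delta,\tI^{-1})$ in total variation. Under \eqref{eq:flat}, integrating Lemma~\ref{lem:deriv}(a) from $\theta_0$ to $\theta_n$ gives $b_n=(\tI+o(1))s_n$, and (iii) follows. If instead $b_n\to0$ and $v_n(\theta_0)\to0$, then $s_n\to0$, and $v_n(\theta_n)\to0$ by \eqref{eq:transfer}. This proves sufficiency in (ii).

Finally assume \eqref{eq:bvm}. Then $s_n$ is bounded by (i), and the posterior density of $t$ is within $o_P(1)$ of $\phi(t+s_n-\Delta)$ in $L^1$. Hence
\[
\Lambda_n(t)-\Lambda_n(t')-\log\phi(t+s_n-\Delta)+\log\phi(t'+s_n-\Delta)\to0
\]
in measure, for the product of $P_0$ and Lebesgue measure on any compact set of pairs $(t,t')$. The left side is bounded in $L^2$ by \eqref{eq:morrey}, so we may take expectations. For $h_n(t)=\bar\Lambda_n(t)+\frac12t^\top\tI t+t^\top\tI s_n$ this gives $h_n(t)-h_n(t')\to0$ locally in $L^1$. The $h_n$ vanish at zero and are uniformly Lipschitz on compact sets, so $h_n\to0$ pointwise. By \eqref{eq:taylor}, $t^\top\tI s_n-J_n(t)\to0$ for every $t$. Adding this relation for $t$ and $-t$ gives $J_n(t)\to0$. Hence $s_n\to0$ and $b_n\to0$. Take $t$ to be the $k$th unit vector: the first bound in Lemma~\ref{lem:deriv}(c) turns $J_n(t)\to0$ into $V_{n,kk}(\theta_0)\to0$. Thus $v_n(\theta_0)\to0$. \qed

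\subsection{Proof of Proposition~\ref{prop:series}}

By Step 1 it suffices to prove bounds for the series truncated after $N$ terms, and then to let $N\to\infty$ for fixed $n$. The truncated prior has density proportional to $e^{-\Psi}$, with $\Psi(f)=\sum_{k\le N}|f_k/\sigma_k|^p/p$. For $h\in H_N$, integration by parts gives $\mu[\partial_hg]=\mu[g(\partial_h\Psi-\partial_h\ell)]$, where $\partial_h\ell=n\ip{X-Af,Ah}$. The choices $g=1$ and $g=y$ yield
\begin{equation}\label{eq:ibp}
n\ip{X-A\hat f,Ah}=\mu[\partial_h\Psi],\qquad RMh=h-DMh=n^{-1/2}\mu[y\,\partial_h\Psi].
\end{equation}

(i) Let $h$ be a fixed finite combination of the $e_k$. Then $|\partial_h\Psi|\le C_h(1+\|f\|)$. By \eqref{eq:ibp}, \eqref{eq:moments} and $D\le I$,
\[
E_0\|R_\theta u_j\|\le\|u_j-M_\theta h\|+C_h'n^{-1/2}.
\]
Take $\theta=\tau_n\to\theta_0$, let $n\to\infty$, and then let $h\to\gamma_j$. This proves \eqref{eq:flat}.

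(ii) Fix $\theta=\theta_0$ and $\Gamma=\Gamma_j$. The closed graph theorem shows that $\Gamma:H\to\QQ$ is bounded. Since $\sum\sigma_k^2<\infty$, the operator $\Gamma$ is Hilbert--Schmidt on $H$. We have $b_{n,j}=\sqrt nE_0\ip{x_0-A\hat f,A\Gamma\hat f}$. Replacing $\Gamma\hat f$ by $h=P_N\Gamma\hat f$ causes an error that vanishes as $N\to\infty$. By \eqref{eq:ibp},
\[
\sqrt n\,\ip{x_0-A\hat f,Ah}=n^{-1/2}\mu[\partial_h\Psi]-\ip{W,Ah}.
\]
As in \eqref{eq:stein},
\[
|E_0\ip{W,Ah}|=n^{-1/2}|E_0\tr(AP_N\Gamma DA^*)|\lesssim\|\Gamma\|_{HS}\,E_0\sqrt{\tr D/n}\lesssim\eps_n .
\]
For the other term, fix the data, and hence $h$. Under the prior, $\partial_h\Psi=\sum_k(h_k/\sigma_k)\sign(Z_k)|Z_k|^{p-1}$. This is centred and sub-Gaussian with variance proxy $\lesssim\|h\|_\QQ^2$, because $2(p-1)\le p$, as was also used in \cite{MVZ}. The variational formula for the Kullback--Leibler divergence gives
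\[
|\mu[\partial_h\Psi]|\lesssim\|h\|_\QQ\,\mathrm{KL}(\mu,\pi_f)^{1/2}\lesssim\|\hat f\|\,\mathrm{KL}(\mu,\pi_f)^{1/2}.
\]
Here $\mathrm{KL}(\mu,\pi_f)=\mu\ell-\lambda_n(\theta_0)$. We have $E_0\mu\ell\le\sqrt nE_0\ip{W,A\hat f}=E_0\tr(ADA^*)\lesssim n\eps_n^2$, and $-E_0\lambda_n(\theta_0)\lesssim n\eps_n^2$ by \eqref{eq:jensen}. The Cauchy--Schwarz inequality now gives $b_n=O(\eps_n)$. \qed

\subsection{Proof of Theorem~\ref{thm:range}}

By Proposition~\ref{prop:series} we must decide when $b_n\to0$.

\subsubsection*{A scalar problem}
Let $\chi_s(z)$ be the mean of the density proportional to $u\mapsto\exp(-(z-u)^2/2-|u/s|^p/p)$. Put $\bar\chi_s(x)=E\chi_s(x+Z)$ with $Z$ standard normal. By \eqref{eq:BL}, both functions are odd, increasing and $1$-Lipschitz. For $a\ge0$, let $\omega(a)\in[0,1]$ minimize $(1-\omega)^2/2+a|\omega|^p/p$. The function $\omega$ is nonincreasing. On $[0,1/2]$ it solves $1-\omega=a\omega^{p-1}$, so there it is continuous, strictly decreasing and at least $1/2$. We claim that, for $x,s>0$,
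\begin{align}
0\le x-\bar\chi_s(x)&\lesssim x\wedge x^{p-1}s^{-p},\label{eq:s1}\\
\var\chi_s(x+Z)&\lesssim1\wedge(s^2+x^2),\label{eq:s2}\\
|\bar\chi_s(x)-x\,\omega(x^{p-2}s^{-p})|&\le2 .\label{eq:s3}
\end{align}
Integration by parts shows that $z-\chi_s(z)$ is the mean of $s^{-p}\sign(u)|u|^{p-1}$, whence
\begin{equation}\label{eq:s4}
|z-\chi_s(z)|\le s^{-p}(|z|+1)^{p-1}.
\end{equation}
This gives \eqref{eq:s1} for $x\ge1$. Differentiating the Gaussian kernel shows that the odd function $x-\bar\chi_s(x)$ has derivative $O(s^{-p})$ on $[0,1]$, which gives \eqref{eq:s1} for $x\le1$. The variance in \eqref{eq:s2} is at most $1$, since $\chi_s$ is $1$-Lipschitz. Let $U$ be $p$-exponential with scale $s$ and independent of $Z$. Then $\chi_s(U+Z)=E(U\mid U+Z)$ has second moment $O(s^2)$, and it differs from $\chi_s(x+Z)$ by at most $x+|U|$. This proves \eqref{eq:s2}. For \eqref{eq:s3}, note that $u^*=x\,\omega(x^{p-2}s^{-p})$ is the mode of the density $e^{-\Psi}$ that defines $\chi_s(x)$. Under this density $E(u-u^*)^2\le E(u-u^*)\Psi'(u)=1$. Also $|\bar\chi_s(x)-\chi_s(x)|\le1$.

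In both models $M_0$ is diagonal, with eigenvalues $m_k\asymp1$. The posterior given $\theta_0$ is therefore a product of scalar posteriors based on independent observations. Put $x_k=\sqrt{nm_k}f_{0,k}$ and $s_k=\sqrt{nm_k}\sigma_k$. For diagonal operators,
\begin{equation}\label{eq:bdiag}
b_n=\pm n^{-1/2}\sum_kc_k\bigl[(x_k-\bar\chi_{s_k}(x_k))\bar\chi_{s_k}(x_k)-\var\chi_{s_k}(x_k+Z)\bigr],\qquad 0<c_k\asymp k^{-r}.
\end{equation}
For deconvolution set $r=2q-1\ge3$, and let $x_k,x_k'$ be the rescaled cosine and sine coefficients. By \eqref{eq:deconv} and $\ip{h,Jh}=0$,
\begin{equation}\label{eq:bconv}
b_n=\pm n^{-1/2}\sum_kc_k\bigl[x_k\bar\chi_{s_k}(x_k')-x_k'\bar\chi_{s_k}(x_k)\bigr],\qquad 0<c_k\asymp k^{-r}.
\end{equation}
If $p=2$, then $\bar\chi_s$ is linear and \eqref{eq:bconv} vanishes. This proves (iii). With $r=2q-1$ the ranges in (i) and (ii) coincide, so we treat them together.

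\subsubsection*{Sufficiency}
The bracket in \eqref{eq:bconv} equals $x_k'(x_k-\bar\chi_{s_k}(x_k))-x_k(x_k'-\bar\chi_{s_k}(x_k'))$. Also $1\wedge x^2\le x^2\wedge|x/s|^p$ when $s\le1$. Thus \eqref{eq:s1} and \eqref{eq:s2} give, in both models,
\[
|b_n|\lesssim n^{-1/2}\sum_kk^{-r}(1\wedge n\sigma_k^2)+n^{-1/2}\sum_kk^{-r}\bigl(n|f_{0,k}|^2\wedge|f_{0,k}/\sigma_k|^p\bigr).
\]
The first term is of order $n^{(1-r)/(1+2\alpha)-1/2}$ if $r<1$, and is $O(n^{-1/2}\log n)$ otherwise. It tends to zero when $\alpha>1/2-r$.

For the second term put $\tau=2\beta+r$. The upper bound on $\alpha$ reads $1-r+p(\alpha-\beta)\le\tau$, and it forces $\tau>0$. Let $d_i^2=\sum_{2^i\le k<2^{i+1}}k^{2\beta}|f_{0,k}|^2$, which tends to zero. By H\"older's inequality, the $i$th dyadic block contributes at most a multiple of
\[
\sqrt n\,2^{-i\tau}d_i^2\wedge n^{-1/2}2^{i(1-r+p(\alpha-\beta))}d_i^p\lesssim d_i^p\bigl(\sqrt n\,2^{-i\tau}\wedge2^{i\tau}/\sqrt n\bigr).
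\]
The last factor has bounded sum over $i$, and it tends to zero for each fixed $i$. Hence $b_n\to0$.

\subsubsection*{Necessity}
Suppose first that $\alpha\le1/2-r$, which can happen only in (i). Take $f_0=e_1$. The first bracket in \eqref{eq:bdiag} is bounded, by \eqref{eq:s1} and \eqref{eq:s2}. The others equal $-\var\chi_{s_k}(Z)\le0$, and by \eqref{eq:s4} they are below $-1/2$ once $s_k$ exceeds a constant. So $|b_n|\ge cn^{(1-r)/(1+2\alpha)-1/2}-o(1)$, which does not tend to zero.

Suppose next that $\alpha>1/2-r$ and $p(\alpha-\beta)>2\beta+2r-1$. These inequalities imply $\alpha>\beta$. Choose $\beta'\in(\beta,\alpha)$ for which the second inequality still holds. Put $\nu=1+2\beta'+p(\alpha-\beta')$, so that $\nu>2(2\beta'+r)$, and let $k_n=n^{1/\nu}$. Take $f_{0,k}=k^{-1/2-\beta'}$. In (ii) use these as the cosine coefficients, and twice these as the sine coefficients. Then $f_0\in S^\beta$, and
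\[
a_k:=x_k^{p-2}s_k^{-p}\asymp(k/k_n)^\nu .
\]
For small $c>0$ there is $a_0>0$ such that $a_k\in[a_0,1/2]$ on the block $ck_n\le k\le2ck_n$. On this block $x_k^2\asymp k_n^{p(\alpha-\beta')}\to\infty$, and
\begin{equation}\label{eq:block}
n^{-1/2}\sum_{ck_n\le k\le2ck_n}c_kx_k^2\asymp\sqrt n\,k_n^{-2\beta'-r}\to\infty .
\end{equation}

In \eqref{eq:bdiag} the products $(x_k-\bar\chi_{s_k}(x_k))\bar\chi_{s_k}(x_k)$ are all nonnegative. By \eqref{eq:s3} they are $\gtrsim x_k^2$ on the block. Let $l_n=n^{1/(1+2\beta')}$. By \eqref{eq:s2} and $s_k\lesssim x_k$, the variance terms contribute $O(\sqrt n\,l_n^{-2\beta'-r}+n^{-1/2}\log n)$. Since $l_n/k_n\to\infty$, this is negligible compared with \eqref{eq:block}. Hence $|b_n|\to\infty$.

In \eqref{eq:bconv} the bracket equals $2x_k^2(\omega(2^{p-2}a_k)-\omega(a_k))+O(x_k)$, by \eqref{eq:s3}. The leading term is nonnegative, and for $p<2$ it is $\gtrsim x_k^2$ on the block. The errors contribute $O(n^{-1/2}\sum_kk^{-r}x_k)=O(1)$. Again $|b_n|\to\infty$. \qed

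\subsection{Proof of Proposition~\ref{prop:se}}

Let $\HH$ be the RKHS of the prior. By Gaussian conjugacy, $D_\theta$ is nonrandom, $\hat f_\theta=D_\theta A_\theta^*X$, and
\[
\ip{u,R_\theta u}=\inf_{h\in\HH}\bigl\{\|A_\theta(h-M_\theta^{-1}u)\|^2+\|h\|_\HH^2/n\bigr\}.
\]
Furthermore $\bar f=E_0\hat f_{\theta_0}$ minimizes $\|A_0(h-f_0)\|^2+\|h\|_\HH^2/n$, so that
\begin{equation}\label{eq:normal}
n\ip{M_0(f_0-\bar f),h}=\ip{\bar f,h}_\HH,\qquad h\in\HH .
\end{equation}
Put $k_l(x)=e^{-x^2/l^2}$. If $g\in L^2(\RR)$ has compact support, then the restriction of $k_l*g$ to $[0,1]$ belongs to $\HH$, and its squared norm is at most $\int g\,(k_l*g)\le\sqrt\pi\,l\int g^2$. If $g$ is supported in $[0,1]$, then moreover $\ip{h,k_l*g}_\HH=\ip{h,g}$ for $h\in\HH$.

Every $f\in L^2[0,1]$ is the limit of the functions $k_l*f/(\sqrt\pi\,l)$, whose squared $\HH$-norms are $O(1/l)=o(n)$. This gives \eqref{eq:flat}, as well as $\bar f\to f_0$ and $\|\bar f\|_\HH=o(\sqrt n)$. For fixed small $\eps$, Theorem~2.4 of \cite{VZ} gives $-\log\pi_f(\|f\|<\eps)\lesssim l^{-1}\log^2(1/l)=o(n)$. Together with the approximation of $f_0$ and the Cameron--Martin formula, this gives Assumption~\ref{ass}(iii).

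It remains to compute $b_n$. The covariance of $\hat f_{\theta_0}$ under $P_0$ is $D_0M_0D_0/n\le I/n$, and $\Gamma$ is of trace class by \eqref{eq:heat}. Hence
\[
b_n=\sqrt n\,\ip{M_0(f_0-\bar f),h}+O(n^{-1/2}),\qquad h=\Gamma\bar f=\sum_kh_ke_k,\quad|h_k|\lesssim e^{-ck^2}.
\]
For large $n$ define $g=(\sqrt\pi\,l)^{-1}\sum_kh_ke^{\pi^2k^2l^2/4}e_k$ on all of $\RR$. Then $k_l*g=h$ and $|g(x)|\lesssim\operatorname{dist}(x,\mathbb Z)/l$, and $\sqrt\pi\,l\,g\to\Gamma f_0$ in $L^2[0,1]$. Write $g=g_1+g_2+g_3$, where $g_1$ is the part on $[0,1]$ and $g_2$ is the part outside $[0,1]$ within distance $l\log n$. On $[0,1]$,
\[
\|k_l*g_2\|_\HH^2\lesssim l^2\log^3n\to0,\qquad \|k_l*g_3\|\lesssim e^{-\log^2n}=o(n^{-1/2}).
\]
Applying \eqref{eq:normal} to $k_l*g_1$ and to $k_l*g_2$, we find
\[
b_n=n^{-1/2}\ip{\bar f,g_1}+o(1)=\frac{\ip{f_0,\Gamma f_0}+o(1)}{\sqrt{\pi n}\,l}+o(1).
\]
By \eqref{eq:heat}, $\ip{f_0,\Gamma f_0}<0$. So $b_n\to0$ if and only if $\sqrt n\,l\to\infty$, that is, $\alpha>1/2$. Theorem~\ref{thm:main}(ii) completes the proof. \qed

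\end{document}
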